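\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zt}{{\mathbb Z}_{(2)}}
\newcommand{\RP}{{\mathbb{RP}}}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Signature and Euler characteristic of almost complex manifolds]{Signature and Euler characteristic of almost complex manifolds with Betti numbers in degrees $0, n/2, n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Su's lower bounds for the 2--adic orders of the signature and the Euler characteristic of a closed almost complex manifold of dimension $n=4m>4$ whose rational cohomology lies in degrees $0,n/2,n$. In particular, the middle Betti number is even. Every genus of such a manifold is a combination of two Chern character numbers. One congruence for the Adams operation $\psi^2$ controls both numbers, and the bounds follow by substitution. In dimension $8k+4$ we obtain the last factor of $2$ in the signature for spin manifolds, which include all the simply-connected ones. An example in dimension $12$ shows that this factor can be missing otherwise.
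\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed almost complex manifold of dimension $n=4m$ $(m>1)$ whose Betti numbers satisfy
\begin{equation}\label{betti}
b_0=b_n=1,\qquad b_i=0\ \text{ for } i\neq 0,\,n/2,\,n.
\end{equation}
How divisible must its signature $\sigma$ and its Euler characteristic $\chi$ be?

The question grew out of the case $b_{n/2}=1$ of rational projective planes. In \cite{AM19}, Albanese and Milivojevi\'c proved that $n$ is then a power of two. Hu \cite{Hu21} and Su independently excluded the remaining dimensions. In \cite{Su22}, Su treated arbitrary $b_{n/2}$, found lower bounds for the 2--adic orders of $\sigma$ and $\chi$, and deduced that both are even. In \cite{LL24}, Li and Lin gave explicit formulas for the Hattori--Stong relations and extended the evenness of $\sigma$ to a wider class of stably almost complex manifolds. For manifolds that are highly connected integrally, almost complex structures were studied by Yang \cite{Yan11} and divisibility of the signature by Krannich and Reinhold \cite{KR18}.

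The proof in \cite{Su22} starts from Stong's relations among Chern numbers. These are reduced to three by means of the Newton--Girard formulas, Stirling numbers, and a refinement of the Lipschitz--Sylvester theorem. The bounds are then obtained by elimination among the reduced relations and the signature equation. We also rely on Riemann--Roch integrality, but we use as coordinates two numbers $u,w$ taken from the Chern character. In these coordinates both bounds come from a single fact, that $u/2$ and $w$ are 2--integral when $n>8$. Its proof takes a few lines, and it replaces both the reduction and the elimination. The converse existence results of \cite{Su22}, which rest on rational surgery, are neither used nor reproved here.

In section \ref{sec:2}, we express every genus of $M$ in terms of $u$ and $w$. In section \ref{sec:3}, we prove the integrality of these numbers, borrowing the congruence $\psi^2\xi\equiv\xi^2 \pmod 2$ from the Adams--Atiyah solution of the Hopf invariant one problem \cite{AA66}. In section \ref{sec:4}, we deduce the two theorems below. Here $\nu_2$ is the 2--adic order, with $\nu_2(0)=\infty$, and $\wt(k)$ is the sum of the binary digits of $k$.

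\begin{maintheorem}[{cf.\ \cite[Theorems 11 and 12]{Su22}}]\label{thmA}
Let $M^n$ be a closed almost complex manifold satisfying \eqref{betti}, and let $k\geq1$.

\textup{(a)} If $n=8k$, then
\[
\nu_2(\sigma)\geq 4k-2\nu_2(k)-3,\qquad \nu_2(\chi)\geq 4k-2\nu_2(k)-2\wt(k)-2.
\]

\textup{(b)} If $n=8k+4$, then $[(2k)!]^2$ divides $\chi$, so that $\nu_2(\chi)\geq 4k-2\wt(k)$, and $2^{4k+3}(2^{4k+1}-1)$ divides $\sigma$. If $M$ is spin, in particular if $M$ is simply-connected, then $2^{4k+4}(2^{4k+1}-1)$ divides $\sigma$, so that $\nu_2(\sigma)\geq 4k+4$.
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem 13 and Corollary 14]{Su22}}]\label{thmB}
If a closed almost complex manifold of dimension $n=4m>4$ satisfies \eqref{betti}, then $\sigma$, $\chi$ and $b_{n/2}$ are even. No closed almost complex manifold of dimension greater than $4$ has total Betti number three.
\end{maintheorem}

Theorem \ref{thmA} differs from the statement in \cite{Su22} at one point: there $\nu_2(\sigma)\geq4k+4$ is asserted without the spin hypothesis. In that generality the bound is false, as we show in Proposition \ref{example}. This example is not needed for the proofs of the two theorems.

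\section{Genera in terms of the Chern character}\label{sec:2}

Let $\Zt$ be the ring of rational numbers with odd denominator. Define the Bernoulli numbers by $x/(e^x-1)=\sum_j B_jx^j/j!$. We need two classical facts about them, the second of which is part of the von Staudt--Clausen theorem:
\begin{equation}\label{bernoulli}
B_j=0\ \text{ for odd } j>1,\qquad 2B_j\in\Zt\ \text{ for all } j.
\end{equation}

In this section and the next, $M^{4m}$ $(m>1)$ is a closed stably almost complex manifold satisfying \eqref{betti}. Let $\tau\in K(M)$ be its stable tangent bundle, normalized to have rank $0$, with Chern roots $x_i$. By \eqref{betti},
\[
\ch\tau=a+b,\qquad a\in H^{2m}(M;\Q),\quad b\in H^{4m}(M;\Q).
\]
Define two rational numbers
\[
u=\langle a^2,[M]\rangle,\qquad w=m\,\langle b,[M]\rangle .
\]

\begin{proposition}\label{genera}
The component of the Todd class $\td(M)$ in $H^{2m}(M;\Q)$ is $-B_ma/m$. The top Chern number, the Todd genus and the signature of $M$ are
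\begin{align}
c_{2m}[M]&=[(m-1)!]^2\left(\frac u2-\binom{2m-1}{m}w\right),\label{euler}\\
\td[M]&=\frac{1}{2m^2}\left(B_m^2\,u-B_{2m}\,w\right),\label{todd}\\
\sigma&=\frac{2^{2m}}{2m^2}\left((2^m-2)^2B_m^2\,u+(2^{2m}-2)B_{2m}\,w\right).\label{sign}
\end{align}
\end{proposition}

\begin{proof}
We take logarithms of multiplicative classes, as in \cite[\S1.4]{Hir66}. For a rational power series $Q$ with $Q(0)=1$, write $xQ'(x)/Q(x)=\sum_{j\geq1}g_jx^j/j!$. Then $\sum_i\log Q(x_i)=\sum_{j\geq1}(g_j/j)\ch_j\tau$, so
\begin{equation}\label{general}
\prod_iQ(x_i)=\exp\left(\frac{g_m}{m}\,a+\frac{g_{2m}}{2m}\,b\right)
=1+\frac{g_m}{m}\,a+\frac{g_m^2\,a^2+g_{2m}\,mb}{2m^2}.
\end{equation}
The value of this class on $[M]$ is $(g_m^2u+g_{2m}w)/(2m^2)$.

The total Chern class has $Q=1+x$, so $g_j=(-1)^{j-1}j!$. The Todd class has $Q=q(x):=x/(1-e^{-x})$ and $xq'/q=1-x/(e^x-1)$, so $g_j=-B_j$. By the signature theorem \cite[Theorem 8.2.2]{Hir66}, $\sigma$ is the genus of $x/\tanh x=q(2x)^2/q(4x)$, for which $g_j=2^j(2^j-2)B_j$. Substituting these in \eqref{general} gives all the claims.
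\end{proof}

\section{Integrality of the Chern character numbers}\label{sec:3}

By the Riemann--Roch integrality theorem (\cite{AH59}, \cite[Theorem 26.1.1]{Hir66}), the number $\ind\xi=\langle\ch\xi\cdot\td(M),[M]\rangle$ is an integer for every $\xi\in K(M)$. Recall also that the Adams operation $\psi^2\xi=\xi^2-2\lambda^2\xi$ satisfies $\ch_j\psi^2\xi=2^j\ch_j\xi$.

\begin{proposition}\label{integral}
If $m\geq3$, then $u\in2\Z$ and $w\in\Zt$. If moreover $m$ is odd, then $w\in\Z$.
\end{proposition}

\begin{proof}
For every $m>1$, the middle component of $\td(M)$ found above gives the three integers
\begin{equation}\label{indices}
\ind\tau^2=u,\qquad \ind\tau=\frac{w-B_mu}{m},\qquad \ind\psi^2\tau=\frac{2^m}{m}\,(2^mw-B_mu).
\end{equation}
By \eqref{bernoulli}, the first shows that $B_mu\in\frac12\Zt$, and the second then shows that $w\in\frac12\Zt$. Now $2^m/m\in4\Zt$: this is clear for $m=3$, and follows from $2^m\geq4m$ for $m\geq4$. So the third integer is even, and hence so is
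\[
u=\ind\psi^2\tau+2\ind\lambda^2\tau .
\]
By \eqref{bernoulli} again, $w=m\ind\tau+B_mu$ lies in $\Zt$, and in $\Z$ when $m$ is odd.
\end{proof}

\begin{remark}
Since $a=\pm c_m/(m-1)!$, the evenness of $u$ is the third relation of \cite[Proposition 2]{Su22}. The integrality of $\ind\tau$ is the second relation there, and was used earlier for rational homology spheres in \cite[Theorem 2.2]{AM19}.
\end{remark}

\section{Almost complex manifolds with Betti numbers in three degrees}\label{sec:4}

\subsection{The divisibility bounds}
Now let $M$ be almost complex, so that $c_{2m}[M]=\chi$. By \eqref{betti} and Poincar\'e duality,
\begin{equation}\label{parity}
\sigma\equiv b_{2m}\equiv\chi\pmod 2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $m=2$, then $B_2=1/6$, and \eqref{euler} and \eqref{indices} give $\chi=u/2-3w=-6\ind\tau$. So $\chi$ and $\sigma$ are even, which proves (a) for $k=1$.

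Let $m\geq3$. By Proposition \ref{integral} and \eqref{bernoulli}, the last factor of \eqref{euler} and the last factor of \eqref{sign} lie in $\Zt$. With Legendre's formula $\nu_2(m!)=m-\wt(m)$, this gives
\begin{equation}\label{bounds}
\nu_2(\chi)\geq2\nu_2\big((m-1)!\big)=2\big(m-\wt(m)-\nu_2(m)\big),\qquad \nu_2(\sigma)\geq 2m-2\nu_2(m)-1.
\end{equation}
For $m=2k$ these are the inequalities in (a).

For $m=2k+1$, both $u/2$ and $w$ are integers, so $[(2k)!]^2$ divides $\chi$ by \eqref{euler}. Since $B_m=0$, equations \eqref{todd} and \eqref{sign} reduce to the familiar relation (cf.\ \cite[Lemma 2.1]{Hu21})
\[
\sigma=-2^{4k+3}(2^{4k+1}-1)\td[M],
\]
in which $\td[M]=\ind 1$ is an integer. As $c_1$ vanishes rationally, $\td(M)=e^{c_1/2}\hat A(M)=\hat A(M)$. The $\hat A$--genus of a closed spin manifold of dimension $8k+4$ is even \cite{AH59}, which gives the extra factor of $2$ in the spin case. Finally, if $M$ is simply-connected, then $H^2(M;\Z)$ is free of rank $b_2=0$, so $c_1=0$ and $M$ is spin.
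\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have seen that $6$ divides $\chi$ when $m=2$, and $4$ divides $\chi$ when $m\geq3$ by \eqref{bounds}. The first claim follows from \eqref{parity}. Suppose a closed almost complex manifold of dimension $n>4$ has total Betti number three. By Poincar\'e duality it satisfies \eqref{betti} with $b_{n/2}=1$. A nondegenerate skew-symmetric form has even rank, so $4$ divides $n$. This contradicts the first claim.
\end{proof}

\subsection{An example in dimension 12}
In \cite{Su22}, the evenness of the Todd genus in dimension $8k+4$ is derived from $c_1=0$. When $M$ is not simply-connected, \eqref{betti} only makes $c_1$ a torsion class. The Enriques surface, whose Todd genus is $1$, shows that the distinction matters in dimension $4$. We construct a similar manifold for $k=1$.

\begin{proposition}\label{example}
There is a closed almost complex $12$--manifold satisfying \eqref{betti}, with fundamental group $\Z/2$ and $|\sigma|=2^7\cdot31$. In particular $b_6\geq1$ and $\nu_2(\sigma)=7<8$.
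\end{proposition}

\begin{proof}
Let $X=\RP^2\vee S^{12}$. Let $\nu$ be the stable complex bundle over $X$ that restricts to the complexified tautological line bundle on $\RP^2$ and to $252$ times the Bott generator on $S^{12}$. Thus $w_2(\nu)\neq0$ and $\langle\ch_6\nu,[S^{12}]\rangle=252$.

{\it Step} 1. The top cell of the Thom spectrum $X^\nu$ splits off. Let $Y$ be the Thom spectrum of $\nu|_{\RP^2}$, normalized to have bottom cell $\iota\colon S^0\to Y$. Since $\nu$ is orientable, $Y=(S^0\vee S^1)\cup e^2$, and the $2$--cell is attached to $S^1$ with degree $\pm2$. It is attached to $S^0$ by the Hopf map $\eta$, because the Thom class $U$ satisfies $\mathrm{Sq}^2U=w_2U\neq0$. Hence $\iota\eta\in2\pi_1(Y)$, and since $2\eta=0$ we get $\iota\eta^2=0$.

Now $X^\nu=Y\cup e^{12}$, with attaching map $\pm\iota\circ J(\nu|_{S^{12}})$, where $J$ is the stable $J$--homomorphism \cite[Lemma 10.1]{Ada66}. The stable stem $\pi_{11}^s$ is cyclic of order $504$, and its element of order two is $\eta^2\mu$ for a class $\mu\in\pi_9^s$ \cite[Chapter XIV]{Tod62}. So $J(\nu|_{S^{12}})\in252\,\pi_{11}^s=\{0,\eta^2\mu\}$, and the attaching map is null.

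{\it Step} 2. By Step 1 and the Pontryagin--Thom construction, there are a closed $12$--manifold $N$ and a map $f\colon N\to X$ such that the stable normal bundle of $N$ is $f^*\nu$ and $f_*[N]=[S^{12}]$. Surgery below the middle dimension, which applies to normal maps into any finite complex \cite[Theorem 1.2]{Wal70}, makes $f$ $6$--connected. Then $N$ is connected, $\pi_1(N)=\Z/2$, and $b_i(N)=0$ for $0<i<6$. By duality $N$ satisfies \eqref{betti}.

The manifold $N$ is stably almost complex with $\ch\tau=-f^*\ch_6\nu$, so $u=0$ and $w=-756$. Since $B_6=1/42$, Proposition \ref{genera} gives
\[
\td[N]=1,\qquad \sigma(N)=-2^7\cdot31,\qquad c_6[N]=30240 .
\]

{\it Step} 3. By \eqref{parity}, $\chi(N)$ is even, and so is $\delta=c_6[N]-\chi(N)$. The manifold $S^6\times S^6$ has a trivial stable complex structure, with $c_6=0$, and a product almost complex structure, with $c_6=4$. Chern numbers add under connected sum, and each summand $S^6\times S^6$ raises $\chi$ by $2$. So the two kinds of summand change $\delta$ by $-2$ and $+2$ respectively, while preserving $\pi_1$, $\sigma$ and \eqref{betti}. We may therefore arrange that $\delta=0$. A closed connected stably almost complex manifold of even dimension whose top Chern number equals its Euler characteristic admits an almost complex structure (\cite[Theorem 1.1]{Sut65}, \cite[Theorem 1.7]{Tho67}). This completes the construction.
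\end{proof}

\end{document}
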